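\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Optimal regularity for flows by powers of Gauss curvature]{Optimal regularity of convex hypersurfaces moving by powers of the Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flow of an arbitrary convex body in $\R^{n+1}$ by the power $\alpha$ of its Gauss curvature is considered. For $\frac{1}{n-1}<\alpha<\frac{1}{n-2}$, it is proved that the boundary instantly becomes $C^{1,\gamma}$ with $\gamma=\frac{1-(n-2)\alpha}{n\alpha-1}$, and that this exponent is the best possible. At the critical power $\alpha=\frac{1}{n-2}$, which includes the classical Gauss curvature flow in $\R^4$, the normal acquires a logarithmic modulus of continuity, but in general no H\"older modulus.
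\end{abstract}

\maketitle

\section{Introduction}

Our subject is the regularity of convex hypersurfaces which move by a power of their Gauss curvature. The flow was introduced by Firey \cite{firey} as a model for the wearing of stones. Tso \cite{tso} and Chow \cite{chow} proved that a smooth uniformly convex hypersurface stays smooth and uniformly convex until it shrinks to a point. The question of its limiting shape was settled by Andrews \cite{andrews99} for Firey's flow of surfaces, and by Brendle, Choi and Daskalopoulos \cite{bcd} in general.

A stone need not be smooth or strictly convex to begin with, and then the equation is degenerate. Hamilton \cite{hamilton} observed that flat sides can survive for a positive time, and waiting times were studied in \cite{cei}. When the initial hypersurface has one flat side and satisfies a non-degeneracy condition along its edge, there is a precise regularity theory \cite{dh, dl, hwz}. Much less is known for general initial data.

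We consider closed convex hypersurfaces $M_t=\partial\Omega_t$ in $\R^{n+1}$, $n\geq 2$, which satisfy
\begin{equation} \label{flow}
\partial_t X=-K^\alpha\nu .
\end{equation}
Here $K$ is the Gauss curvature, $\nu$ is the outer unit normal and $\alpha>0$. Our aim is to find how smooth $M_t$ must be for $t>0$ when $\Omega_0$ is an arbitrary convex body.

Andrews showed that $M_t$ is smooth if $\alpha\leq 1/n$ \cite{andrews00}, and that it is $C^{1,1}$ if $n=2$ and $\alpha=1$ \cite{andrews99}; see also \cite{klr}. Near a non-degenerate flat side the hypersurface separates from its tangent plane like the distance to the power $1+\frac{\alpha}{n\alpha-1}$, so there is no curvature bound once $\alpha>1/(n-1)$. In this range the closest earlier work is that of Daskalopoulos and Savin \cite{ds}. They identified $1/(n-2)$ as the critical power, and proved that below it solutions instantly become $C^{1,\gamma}$ for some $\gamma>0$. Their method allows measurable coefficients and does not give the value of $\gamma$. To our knowledge, the best exponent has not been determined for any $\alpha>1/(n-1)$, even for surfaces in $\R^3$.

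We determine it for all $\alpha$ between $1/(n-1)$ and the critical power. The starting point is an idea used by Picard \cite{picard} for the degenerate complex Monge-Amp\`ere equation, following P.~Guan \cite{guan} in the real case. At the maximum of a weighted second derivative, the concavity of the $n$-th root of the determinant is given up. The one distinguished direction is controlled by the critical point equation, the other $n-1$ directions are treated as for the $(n-1)$-th root, and the weight is chosen to absorb what remains. The difficulty here is that the second derivatives are unbounded. We therefore carry out the argument along a chord instead of at a point. This makes it a multi-point maximum principle in the tradition of \cite{korevaar, il, andrews12}, and the treatment of the $n-1$ transversal directions is close to \cite{all}.

The following notion of solution goes back to \cite{andrews00}.

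\begin{defi}
Let $\Omega_0$ be a convex body, that is, a compact convex set with interior points. Choose smooth uniformly convex bodies $\Omega_0^j\to\Omega_0$, and let $\Omega^j_t$ be the smooth solutions of \eqref{flow} starting from them. The generalized solution is the Hausdorff limit $\Omega_t=\lim_j\Omega_t^j$.
\end{defi}

Up to the extinction time, this limit exists, is a convex body, and does not depend on the approximation \cite{andrews00}. We can now state the main theorem.

\begin{thm} \label{main}
Let $\alpha>\frac{1}{n-1}$, and let $\Omega_t$, $0\leq t\leq T$, be a generalized solution of \eqref{flow} with $B_r\subset\Omega_T$ and $\Omega_0\subset B_R$. If $(n-2)\alpha\leq 1$, then $M_t$ is of class $C^1$ for $0<t\leq T$, and the following estimates hold for $X,X'\in M_t$.

{\rm (i)} If $(n-2)\alpha<1$, then
$$|\nu(X)-\nu(X')|\leq C\,t^{-\frac{1}{n\alpha-1}}\,|X-X'|^{\gamma},\qquad \gamma=\frac{1-(n-2)\alpha}{n\alpha-1}.$$

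{\rm (ii)} If $(n-2)\alpha=1$ and $0<|X-X'|<r/2$, then
$$|\nu(X)-\nu(X')|\leq C\left(t^{n-2}\log\frac{r}{2|X-X'|}\right)^{-1/2}.$$
The constant $C$ depends only on $n$, $\alpha$, $r$ and $R$.
\end{thm}

For surfaces in $\R^3$, part (i) covers every $\alpha>1$ and gives $\gamma=1/(2\alpha-1)$. Part (ii) covers Firey's flow in $\R^4$. Notice that $\gamma<\frac{\alpha}{n\alpha-1}$. The next theorem shows that $\gamma$ is nevertheless optimal, so that flat sides are not the worst singularities of the flow.

\begin{thm} \label{examples}
Let $\alpha>\frac{1}{n-1}$, and let $1\leq q<2$ satisfy $q>\frac{2\alpha}{n\alpha-1}$. There are a convex body $\Omega_0$ and a time $t_0>0$ with the following properties. If $q>1$, then $M_0$ is $C^{1,q-1}$, and for $0\leq t\leq t_0$ the hypersurface $M_t$ is not $C^{1,\gamma'}$ for any $\gamma'>q-1$. If $q=1$, then $M_t$ is not $C^1$ for $0\leq t\leq t_0$.
\end{thm}

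Since $\frac{2\alpha}{n\alpha-1}=1+\gamma$, no larger exponent is possible in Theorem \ref{main}(i), and no H\"older estimate is possible in Theorem \ref{main}(ii). Above the critical power one may take $q=1$; that edges can then persist is the phenomenon found in \cite{ds}. The number $\frac{2\alpha}{n\alpha-1}$ also occurs in the Pogorelov-type solutions of $\det D^2v=v^{1/\alpha}$ constructed by Jin, Tu and Xiong \cite{jtx}.

Our estimate has one more consequence, which holds above the critical power as well, and hence for Firey's flow in all higher dimensions. It was shown in \cite{ds} that H\"older continuity of the initial gradient implies H\"older continuity at later times with some exponent. We show that small exponents are kept without any loss. Set
\begin{equation} \label{betaP}
\beta=n-1-\frac1\alpha,\qquad P=(1+\beta)(2+\beta)4^\beta .
\end{equation}

\begin{thm} \label{preserve}
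Let $\alpha>\frac{1}{n-1}$, and let $\gamma>0$ satisfy $(1+\gamma)/\gamma^2>P$. If $M_0$ is $C^{1,\gamma}$, then $M_t$ is $C^{1,\gamma}$, uniformly on every interval $[0,T]$ before the extinction time.
\end{thm}

\section{Preliminaries}

We collect here the notation and two elementary lemmas. Positive constants $C$ and $c$, as well as the constants implicit in $O(\cdot)$, depend only on $n$, $\alpha$, $r$ and $R$ unless we say otherwise. We always assume $\alpha>1/(n-1)$, which means $\beta>0$. The critical power corresponds to $\beta=1$. We put
$$k=(n-1)\alpha=1+\alpha\beta>1,\qquad m=1+\beta,\qquad s=\frac{m}{m+1}\in\left(\tfrac12,1\right).$$

Let $\Omega_t$, $0\leq t\leq T$, be a smooth uniformly convex solution with $B_r\subset\Omega_t\subset B_R$. Comparison with a shrinking sphere gives $T\leq C$. The support function
$$u(y,t)=\max_{X\in\Omega_t}\la X,y\ra,\qquad y\in\R^{n+1},$$
is convex and homogeneous of degree one. For $y\neq0$, the gradient $Du(y)$ is the point of $M_t$ with normal $y/|y|$, and the kernel of $D^2u(y)$ is $\R y$. The flow reads $-\partial_tu=F$, where $F(y)=|y|K^\alpha$.

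The restriction of $D^2u(y)$ to $y^\perp$ has determinant $|y|^{-n}K^{-1}$. If $X$ is any vector with $\la X,y\ra>0$, then the orthogonal projection from $X^\perp$ to $y^\perp$ has Jacobian $\la X,y\ra/(|X||y|)$. It follows that
\begin{equation} \label{speed}
F(y)=|y|^{1-(n+2)\alpha}\left(\frac{\la X,y\ra}{|X|}\right)^{2\alpha}\left(\det D^2u(y)|_{X^\perp}\right)^{-\alpha}.
\end{equation}

Let $\Sigma_t=\{y: u(y,t)=1\}$ be the boundary of the polar body. On $\Sigma_t$ we have $1/R\leq|y|\leq1/r$, and $Du(y)$ is normal to $\Sigma_t$ at $y$. For $X\in M_t$ and $y_+,y_-\in\Sigma_t$, we define
\begin{equation} \label{defG}
d_\pm=1-\la X,y_\pm\ra\geq0,\qquad G=(d_+^s+d_-^s)^{1/s},\qquad \delta=|y_+-y_-|.
\end{equation}
Up to bounded factors, $d_\pm$ are the distances from $X$ to two supporting hyperplanes, and $\delta$ is the angle between their normals. Since $G\geq d_++d_-$ and $\Sigma_t$ is uniformly convex, we have
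\begin{equation} \label{qualitative}
G\geq 2-2u\left(\tfrac12(y_++y_-)\right)\geq c_*\delta^2
\end{equation}
for some $c_*>0$ which depends on the solution. We will look for lower bounds on $G$ that do not depend on the solution. The first lemma explains why these are enough.

\begin{lem} \label{normals}
Let $\Omega$ be any convex body with $B_r\subset\Omega\subset B_R$, and let $\nu,\nu'$ be outer unit normals at $X,X'\in\partial\Omega$. Put $y_-=\nu/u(\nu)$ and $y_+=\nu'/u(\nu')$. Then at $(X,y_+,y_-)$,
$$G\leq\delta\,|X-X'|,\qquad |\nu-\nu'|\leq2R\,\delta .$$
\end{lem}

\begin{proof}
We have $d_-=0$ and $\la X'-X,y_-\ra\leq0$. Hence $G=d_+=\la X'-X,y_+\ra\leq\la X'-X,y_+-y_-\ra$. The second inequality holds because $|y_\pm|\geq1/R$.
\end{proof}

The second lemma writes $G$ as a minimum of linear functions. For $0<\theta<1$, let $\theta_+=\theta$, $\theta_-=1-\theta$, and
$$\Phi(\theta)=(\theta_+^{-m}+\theta_-^{-m})^{-1/m}.$$

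\begin{lem} \label{weight}
We have $\theta_+d_++\theta_-d_-\geq\Phi(\theta)G$, and if $d_+,d_->0$, then equality holds for some $\theta\in(0,1)$. Moreover,
\begin{gather}
\theta_+\theta_-\leq\Phi\leq2\theta_+\theta_-,\qquad|\Phi'|\leq1,\qquad 0<-\Phi''\leq C\Phi^\beta, \label{phi1}\\
(\theta_\pm^{1-\beta}-\theta_\pm^2)(-\Phi'')\leq P\,\Phi. \label{phi2}
\end{gather}
\end{lem}

\begin{proof}
The first statement is the reverse H\"older inequality for the conjugate exponents $s$ and $-m$. Let $S=\theta_+^m+\theta_-^m$, so that $2^{-\beta}\leq S\leq1$. A computation gives
$$\Phi=\theta_+\theta_-S^{-1/m},\qquad -\frac{\Phi''}{\Phi}=(2+\beta)(\theta_+\theta_-)^{\beta-1}S^{-2}.$$
In particular $\Phi$ is concave and $0<\Phi\leq\min(\theta_+,\theta_-)$, and \eqref{phi1} follows. For \eqref{phi2}, we use $S^{-2}\leq4^\beta$ together with
$$(\theta_\pm^{1-\beta}-\theta_\pm^2)(\theta_+\theta_-)^{\beta-1}=(1-\theta_\pm^m)\theta_\mp^{\beta-1}\leq m\theta_\mp^\beta\leq1+\beta .\qedhere$$
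\end{proof}

\section{Three-Point Estimate}

Theorems \ref{main} and \ref{preserve} will be deduced from the following comparison result. In it, $\Psi(\delta,X,t)$ is a smooth positive function, defined for $0<\delta\leq2/r$, $|X|\leq R$ and $0<t\leq T$. The subscripts $\delta$ and $t$ on $\Psi$ denote partial derivatives.

\begin{prop} \label{comparison}
There are constants $N,c_1>0$ depending only on $n,\alpha,r,R$, and for each $\sigma\in(0,1]$ a constant $\epsilon>0$ depending also on $\sigma$, with the following property. Suppose that, for some positive function $A(\delta,t)$,
\begin{gather}
\Psi_\delta>0,\qquad\delta^2\Psi_{\delta\delta}\geq P(1+\sigma+N\delta)\Psi, \label{B1}\\
\delta^{-1}\Psi+\Psi_\delta+\delta^{-1}|D_X\Psi|+|D_X\Psi_\delta|\leq\epsilon, \label{B2}\\
D_X^2\Psi\geq A\Psi I,\qquad\Psi_t<c_1A^{k}\,\Psi^{(n-2)\alpha}\delta^{2\alpha}, \label{B3}
\end{gather}
and that $\Psi/\delta^2\to0$ uniformly as $\delta\to0$. Let $\Omega_t$ be a smooth uniformly convex solution with $B_r\subset\Omega_t\subset B_R$. If the inequality
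$$G>\Psi\qquad\text{for all }X\in M_t\text{ and all }y_+\neq y_-\text{ in }\Sigma_t$$
holds for all small $t>0$, then it holds for $0<t\leq T$.
\end{prop}

\begin{proof}
Throughout the proof $\epsilon$ is taken small, and the constants $C$ do not depend on $N$, $\sigma$ or $\epsilon$. Suppose the conclusion fails. By \eqref{qualitative} and compactness, there are a first time $t_0>0$ and a triple $(X,y_+,y_-)$ with $\delta>0$ at which $G=\Psi$. Let $y_0\in\Sigma_{t_0}$ be the point with $Du(y_0)=X$, and put
$$e=\frac{y_+-y_-}{\delta},\qquad X_\pm=Du(y_\pm),\qquad H=X^\perp,\qquad V=H\cap e^\perp .$$
Since $0\leq d_\pm\leq\Psi\leq\epsilon\delta$, we have
\begin{equation} \label{flatchord}
|\la X,e\ra|=\frac{|d_+-d_-|}{\delta}\leq\epsilon,\qquad\la X,y_\pm\ra=1-d_\pm\geq\frac12 .
\end{equation}
As $|X|\geq r$, the vector $e$ is not parallel to $X$, and $\dim V=n-1$.

We claim that $d_+,d_->0$. Suppose for instance that $d_-=0$, so that $y_-=y_0$ and $d_+>0$. The tangent space of $\Sigma_{t_0}$ at $y_0$ is $H$. Move $y_-$ a distance $\tau$ along $\Sigma_{t_0}$, in a direction of $H$ which increases $\delta$ to first order. Then $\Psi$ increases to first order, while $G$ increases by at most a multiple of $\tau^{2s}=o(\tau)$. This contradicts $G\geq\Psi$.

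By Lemma \ref{weight}, the function
$$Z=1-\la X,\theta_+y_++\theta_-y_-\ra-\Phi(\theta)\Psi(\delta,X,t)$$
is nonnegative for $t\leq t_0$, and it vanishes at our triple for some $\theta\in(0,1)$. From now on we compute at this point.

We begin with the first derivatives. There are numbers $\lambda_0,\lambda_\pm$ such that
\begin{equation} \label{first}
\lambda_0y_0=\theta_+y_++\theta_-y_-+\Phi D_X\Psi,\qquad\lambda_\pm X_\pm=\theta_\pm X\pm\Phi\Psi_\delta\,e .
\end{equation}
Take the inner product of these equations with $X$ and $y_\pm$ respectively. Using $\theta_+d_++\theta_-d_-=\Phi\Psi$, \eqref{phi1} and \eqref{B2}, we find
\begin{equation} \label{multipliers}
\lambda_0=1+O(\epsilon\theta_+\theta_-),\qquad\frac{\lambda_\pm}{\theta_\pm}=1+O(\epsilon\theta_\mp),\qquad|y_0-y_\pm|\leq(\delta+C\epsilon)\theta_\mp .
\end{equation}
The factors $\theta_\mp$ will be needed when $\theta$ is close to $0$ or $1$. We also see from \eqref{first} that $V$ is orthogonal to $X_\pm$, so $V$ is tangent to $\Sigma_{t_0}$ at all three points.

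For $j\in\{0,+,-\}$, write $F_j=F(y_j)$ and $U_j=D^2u(y_j)$. We differentiate $Z$ in time along the paths $X(t)=Du(y_0,t)$ and $y_\pm(t)=y_\pm/u(y_\pm,t)$. They satisfy $\la\dot X,y_0\ra=-F_0$ and $\la\dot y_\pm,X_\pm\ra=F_\pm$. The derivative is nonpositive, so \eqref{first} gives
\begin{equation} \label{time}
\lambda_0F_0-\lambda_+F_+-\lambda_-F_-\leq\Phi\Psi_t .
\end{equation}

We turn to the second derivatives. Let $b\in\R^{n+1}$, and move $X$ along the curve $Du(y_0+\tau b)$. Its velocity is $U_0b$, and its acceleration satisfies $\la X'',y_0\ra=-U_0(b,b)$. At the same time, move $y_\pm$ along curves in $\Sigma_{t_0}$ with velocities $a_\pm\perp X_\pm$. For these, $\la y_\pm'',X_\pm\ra=-U_\pm(a_\pm,a_\pm)$. Keep $\theta$ fixed and let $z=\la a_+-a_-,e\ra$. The second derivative of $Z$ is nonnegative. Using \eqref{first}, $D_X^2\Psi\geq A\Psi I$, and discarding the nonnegative term $\Phi\Psi_\delta(|a_+-a_-|^2-z^2)/\delta$, we obtain
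\begin{align}
\lambda_0U_0(b,b)+\sum_\pm\lambda_\pm U_\pm(a_\pm,a_\pm)&\geq2U_0\big(b,\ \theta_+a_++\theta_-a_-+z\,\Phi D_X\Psi_\delta\big) \notag\\
&\quad+\Phi\Psi_{\delta\delta}\,z^2+A\Phi\Psi\,|U_0b|^2 . \label{second1}
\end{align}
If we instead fix $y_\pm$ and move $X$ together with $\theta$, we obtain
\begin{equation} \label{second2}
\lambda_0U_0(b,b)\geq2U_0\big(b,\ \delta e+\Phi'D_X\Psi\big)+\Phi''\Psi .
\end{equation}

The next step is to split the determinant into the direction of the chord and the $n-1$ directions of $V$. By \eqref{flatchord}, each $U_j$ is positive definite on $H$. Let $S_j$ be the symmetric operator on $V$ defined by $U_j|_V$, and set
$$\mu_j=(\det S_j)^{-\frac{1}{n-1}},\qquad\phi_j=\min\{U_j(b,b):b\in H,\ \la b,e\ra=1\}.$$
Let $e_H$ be the projection of $e$ onto $H$. The Schur complement formula gives $\det U_j|_H=|e_H|^2\phi_j\det S_j$. With $d_0=0$, \eqref{speed} becomes
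\begin{equation} \label{split}
F_j=\rho_j\,\phi_j^{-\alpha}\mu_j^{k},\qquad\rho_j=|y_j|^{1-(n+2)\alpha}\left(\frac{1-d_j}{|X||e_H|}\right)^{2\alpha}.
\end{equation}
Here $\rho_0\geq c$, and by \eqref{multipliers},
\begin{equation} \label{rho}
\rho_\pm/\rho_0\leq1+C(\delta+\epsilon)\theta_\mp .
\end{equation}

We first treat the directions in $V$. Given $\zeta\in V$, apply \eqref{second1} with $b=S_0^{-1}\zeta$ and $a_\pm=\theta_\pm\lambda_\pm^{-1}S_\pm^{-1}\zeta$. Then $z=0$, and the projection of $U_0b$ onto $V$ is $\zeta$. The result is
$$\lambda_0S_0^{-1}\geq A\Phi\Psi\,I+\sum_\pm\frac{\theta_\pm^2}{\lambda_\pm}S_\pm^{-1}.$$
On positive matrices of size $n-1$, the function $\det^{1/(n-1)}$ is concave and homogeneous, hence superadditive. Thus $\lambda_0\mu_0\geq A\Phi\Psi+\sum_\pm\theta_\pm^2\lambda_\pm^{-1}\mu_\pm$. We raise this to the power $k>1$, and use \eqref{split} and $k-1=\alpha\beta$. This yields
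\begin{equation} \label{transversal}
\lambda_0F_0\geq c\,\phi_0^{-\alpha}(A\Phi\Psi)^k+\sum_\pm\Gamma_\pm\lambda_\pm F_\pm,
\end{equation}
where
$$\Gamma_\pm=\lambda_0^{1-k}\left(\frac{\theta_\pm}{\lambda_\pm}\right)^{k+1}\frac{\rho_0}{\rho_\pm}\left(\frac{\theta_\pm^\beta\phi_\pm}{\phi_0}\right)^\alpha .$$

We will show that $\Gamma_\pm\geq1$. The obstacle is the factor $\theta_\pm^\beta$, and it has to be recovered from the direction of the chord. For any $b\in\R^{n+1}$, the vector $b-\la b,X\ra y_0$ lies in $H$. Since $U_0y_0=0$, we have
\begin{equation} \label{ell}
U_0(b,b)\geq\phi_0\,\ell(b)^2,\qquad\ell(b):=\la b,e\ra-\la b,X\ra\la y_0,e\ra .
\end{equation}
The linear form $\ell$ has norm at most $C$, and $\ell(e)=1+O(\epsilon)$ by \eqref{flatchord}. In \eqref{second2}, take $b=b'/\lambda_0$ with $b'=\delta e+\Phi'D_X\Psi$. This gives $U_0(b',b')\leq-\lambda_0\Phi''\Psi$. By \eqref{phi1} and \eqref{B2}, $\ell(b')=\delta(1+O(\epsilon))$. Therefore
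\begin{equation} \label{upper}
\phi_0\leq(1+C\epsilon)\,\frac{(-\Phi'')\Psi}{\delta^2}.
\end{equation}

Next, let $a^*\in H$ attain the minimum which defines $\phi_+$, and put
$$a_+=a^*-\la a^*,X_+\ra y_+,\qquad a_-=0 .$$
Then $a_+\perp X_+$ and $U_+(a_+,a_+)=\phi_+$. By \eqref{first}, $\la a^*,X_+\ra=\Phi\Psi_\delta/\lambda_+=O(\epsilon\theta_-)$. Hence $|a_+-a^*|\leq C\epsilon\theta_-$ and $z=1+O(\epsilon\theta_-)$. Because $\ell(a^*)=1$, the vector $b''=\theta_+a_++z\,\Phi D_X\Psi_\delta$ satisfies $\ell(b'')=\theta_+(1+O(\epsilon\theta_-))$. We apply \eqref{second1} with $b=b''/\lambda_0$, and use \eqref{multipliers} and \eqref{ell}, to obtain
\begin{equation} \label{lower}
(1+C\epsilon\theta_-)\,\theta_+\phi_+\geq\theta_+^2\phi_0+\Phi\Psi_{\delta\delta}.
\end{equation}
If $\epsilon$ is small compared with $\sigma$, then \eqref{B1}, \eqref{phi2} and \eqref{upper} give, in this order,
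\begin{align*}
\Phi\Psi_{\delta\delta}&\geq(1+\sigma+N\delta)\,\frac{P\Phi\Psi}{\delta^2}\geq(1+\sigma+N\delta)(\theta_+^{1-\beta}-\theta_+^2)\frac{(-\Phi'')\Psi}{\delta^2}\\
&\geq\left(1+\frac{\sigma+N\delta}{2}\right)(\theta_+^{1-\beta}-\theta_+^2)\,\phi_0 .
\end{align*}
Insert this in \eqref{lower} and multiply by $\theta_+^{\beta-1}/\phi_0$. Since $1-\theta_+^{1+\beta}\geq\theta_-$, we get
$$(1+C\epsilon\theta_-)\,\frac{\theta_+^\beta\phi_+}{\phi_0}\geq1+\frac{\sigma+N\delta}{2}\,\theta_- .$$
Together with \eqref{multipliers} and \eqref{rho}, this shows that
$$\Gamma_+^{1/\alpha}\geq\frac{1+\frac12(\sigma+N\delta)\theta_-}{1+C_2(\epsilon+\delta)\theta_-},$$
where $C_2$ depends only on $n,\alpha,r,R$. We choose $N=2C_2$ and $\epsilon\leq\sigma/(2C_2)$. Then $\Gamma_+\geq1$. Exchanging $y_+$ and $y_-$ gives $\Gamma_-\geq1$.

Now \eqref{time} and \eqref{transversal} leave us with
$$\Phi\Psi_t\geq c\,\phi_0^{-\alpha}(A\Phi\Psi)^k .$$
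By \eqref{upper} and \eqref{phi1}, $\phi_0\leq C\Phi^\beta\Psi/\delta^2$. Since $k-\alpha\beta=1$, the powers of $\Phi$ cancel exactly, and
$$\Psi_t\geq c_1A^k\,\Psi^{(n-2)\alpha}\delta^{2\alpha}$$
for a constant $c_1>0$ depending only on $n,\alpha,r,R$. With this choice of $c_1$, we have contradicted \eqref{B3}.
\end{proof}

\section{Regularity of Generalized Solutions}

It remains to choose $\Psi$. Let $\Omega_t$ be a generalized solution with $B_r\subset\Omega_T$ and $\Omega_0\subset B_R$. For large $j$, the smooth approximations $\Omega_t^j$ lie between $B_{r/2}$ and $B_{2R}$, and an inequality $G\geq\Psi$ passes to Hausdorff limits. After renaming the radii, it is therefore enough to bound $G$ from below for smooth solutions, with constants independent of $j$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Here $0<\beta<1$. Let $p=2/(1-\beta)>2$. Since $\log4<3/2$,
$$\frac{P}{p(p-1)}=\left(1+\frac\beta2\right)4^\beta(1-\beta)^2\leq e^{\beta\left(\frac12+\log4-2\right)}<1 .$$
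We may thus fix $\sigma\in(0,1]$ with $p(p-1)\geq P(1+\sigma)$. For small $\eta>0$, let
$$\Psi=(\eta t)^{\frac{p}{2\alpha}}\,\delta^p\,e^{PN\delta+|X|^2},\qquad A=1 .$$
Then $\delta^2\Psi_{\delta\delta}\geq(p(p-1)+2pPN\delta)\Psi$, which gives \eqref{B1}. Condition \eqref{B2} holds if $\eta$ is small, and $D_X^2\Psi\geq\Psi I$. Because $1-(n-2)\alpha=2\alpha/p$, we have
$$\frac{\Psi_t}{\Psi^{(n-2)\alpha}}=\frac{p}{2\alpha t}\,\Psi^{2\alpha/p}\leq C\eta\,\delta^{2\alpha}.$$
So \eqref{B3} also holds for small $\eta$. Finally, $\Psi/\delta^2$ tends to zero uniformly as $\delta\to0$ and as $t\to0$. By \eqref{qualitative}, $G>\Psi$ for small $t$. Proposition \ref{comparison} now gives
$$G\geq c\,t^{\frac{p}{2\alpha}}\delta^p .$$
Passing to the limit and applying Lemma \ref{normals}, we find
$$|\nu-\nu'|^{p-1}\leq Ct^{-\frac{p}{2\alpha}}|X-X'|$$
for any outer unit normals $\nu,\nu'$ at $X,X'\in M_t$. Taking $X=X'$ shows that the normal is unique. The estimate follows, since
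$$\frac{1}{p-1}=\frac{1-\beta}{1+\beta}=\gamma,\qquad\frac{p}{2\alpha(p-1)}=\frac{1}{\alpha(1+\beta)}=\frac{1}{n\alpha-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Here $(n-2)\alpha=1$ and $k=1+\alpha$. Take $\sigma=1$. For large $\Lambda\geq1$, let
$$A=\Lambda\,t^{-1/\alpha}\delta^{-2},\qquad L=A\,(2R^2-|X|^2),\qquad\Psi=e^{-L}.$$
Since $t$ and $\delta$ are bounded, $L\geq c\Lambda$ and $\delta^{-2}\leq Ct^{1/\alpha}L\leq CL$. We have
$$\delta\Psi_\delta=2L\Psi,\qquad\delta^2\Psi_{\delta\delta}=(4L^2-6L)\Psi,\qquad D_X\Psi=2A\Psi X .$$
Thus \eqref{B1} holds for large $\Lambda$. The left side of \eqref{B2} is at most $CL^3e^{-L}$, so \eqref{B2} holds for large $\Lambda$ as well. Next, $D_X^2\Psi\geq A\Psi I$, and
$$\Psi_t=\frac{L\Psi}{\alpha t}\leq\frac{2R^2}{\alpha}\,\frac{A\Psi}{t},\qquad A^k\Psi\,\delta^{2\alpha}=\Lambda^\alpha\,\frac{A\Psi}{t}.$$
This gives \eqref{B3} for large $\Lambda$. Lastly, $\Psi/\delta^2\leq CLe^{-L}$ tends to zero uniformly as $\delta\to0$ and as $t\to0$. By Proposition \ref{comparison},
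$$G\geq\exp\left(-Ct^{-1/\alpha}\delta^{-2}\right).$$
We pass to the limit. Lemma \ref{normals} gives $G\leq\delta|X-X'|\leq2|X-X'|/r$. Hence the normal is unique, and the estimate follows by taking logarithms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{preserve}]
In this proof the constants may also depend on $M_0$ and $\gamma$. Let $p=1+1/\gamma$. The hypothesis says that $p(p-1)>P$, and in particular $p>2$.

Since $M_0$ is $C^{1,\gamma}$, the point $X+\tau\zeta-C\tau^{1+\gamma}\nu(X)$ belongs to $\Omega_0$ for every $X\in M_0$, every unit tangent vector $\zeta$ at $X$, and $|\tau|\leq c$. Let $y\neq\pm y'$ be unit vectors. Choose $X$ with normal $(y+y')/|y+y'|$, and take $\zeta=(y-y')/|y-y'|$. Testing $u(y)$ and $u(y')$ against the points given by $\tau$ and $-\tau$, we get
$$u(y)+u(y')-u(y+y')\geq\tau|y-y'|-2C\tau^{1+\gamma}.$$
With $\tau$ a small multiple of $|y-y'|^{1/\gamma}$, this yields
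\begin{equation} \label{initial}
u(y)+u(y')-u(y+y')\geq c|y-y'|^p
\end{equation}
at $t=0$, and by continuity for all unit vectors $y,y'$.

Inequality \eqref{initial} is preserved when $u$ is averaged over rotations, and when a positive multiple of $|y|$ is added to $u$. We may therefore choose the smooth uniformly convex bodies $\Omega_0^j$ so that they all satisfy it. Applying it to $y_\pm/|y_\pm|$ gives $G\geq d_++d_-\geq c\,\delta^p$ at $t=0$.

Now take $\Psi=\eta\,\delta^pe^{PN\delta+|X|^2}$ and $A=1$, with $\eta$ small. Conditions \eqref{B1} and \eqref{B2} are checked as in the proof of Theorem \ref{main}(i), and \eqref{B3} holds because $\Psi_t=0$. We have $G\geq2\Psi$ at $t=0$, so $G>\Psi$ for small $t$ by \eqref{qualitative} and continuity. Proposition \ref{comparison} gives $G\geq\eta\,\delta^p$ on $[0,T]$, and we conclude by Lemma \ref{normals}.
\end{proof}

Two questions are left open by these arguments. We do not know the best power of the logarithm in Theorem \ref{main}(ii). Nor do we know the largest exponent for which Theorem \ref{preserve} holds; for $\alpha=1$ and $n\geq3$, flat sides suggest the value $1/(n-1)$.

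\section{Optimality of the Exponent}

We finish with the proof of Theorem \ref{examples}. The idea is to find a singular point which the flow does not move for a short time.

Write points of $\R^{n+1}$ as $(x,z)$, with $x=(x_1,x')\in\R\times\R^{n-1}$. The assumption on $q$ is equivalent to $n-2/q>1/\alpha$. Hence there is an even integer $l\geq4$ such that
$$\kappa:=n-\frac2q-\frac{2(n-1)}{ql}\geq\frac1\alpha .$$
Let
$$w(x)=\left(x_1^2+|x'|^{2l}\right)^{q/2}.$$
This function is convex, smooth away from the origin, and of class $C^{1,q-1}$ if $q>1$. It satisfies $w(h^{1/q}x_1,h^{1/(ql)}x')=h\,w(x)$ for $h>0$, and under the same scaling $\det D^2w$ is multiplied by $h^\kappa$. Therefore, on the set $E=\{w\leq1/4\}$, there is a constant $C_0$ such that
\begin{equation} \label{detw}
(\det D^2w)^\alpha\leq C_0\,w\qquad\text{for }x\neq0 .
\end{equation}
We take
$$\Omega_0=\{(x,z):w(x)+(z-2)_+^4\leq z\}.$$
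It is a convex body, whose boundary is $C^{1,q-1}$ if $q>1$. We claim that $0\in\Omega_t$ for small $t$.

Choose the approximations $\Omega_0^j$ so that they contain $\Omega_0$ in their interior. The compact set $E\times\{1/2\}$ lies in the interior of $\Omega_0$. By comparison with small spheres, it stays in the interior of $\Omega_t^j$ for $0\leq t\leq t_0$, where $t_0>0$ does not depend on $j$. During this time, the lower boundary of $\Omega_t^j$ over $E$ is the graph of a smooth uniformly convex function $v<1/2$, and
$$v_t=(\det D^2v)^\alpha\,(1+|Dv|^2)^{\frac{1-(n+2)\alpha}{2}}\leq(\det D^2v)^\alpha .$$

Let $\Lambda=3^{n\alpha}C_0+1$, decrease $t_0$ so that $\Lambda t_0\leq1$, and put $\bar v=(2+\Lambda t)\,w$. We have $v<\bar v$ at $t=0$, and also on $\partial E$, where $\bar v\geq1/2$. Suppose that $v$ first touches $\bar v$ at an interior point $x$, at a time $t\leq t_0$. If $x\neq0$, then $0<D^2v\leq D^2\bar v$ there, and \eqref{detw} gives
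$$\Lambda w=\bar v_t\leq v_t\leq(\det D^2\bar v)^\alpha\leq3^{n\alpha}C_0\,w,$$
which is false. If $x=0$, then $v(0,t)=0$ and $v(0,x',t)\leq3|x'|^{ql}$. Since $ql>2$, this contradicts the uniform convexity of $v$.

Thus $v(0,t)<0$, so $0\in\Omega_t^j$ for $t\leq t_0$, and the claim follows in the limit. We have shown that
$$0\in\Omega_t\subset\Omega_0\subset\{z\geq|x_1|^q\},\qquad0\leq t\leq t_0 .$$
If $q=1$, then $M_t$ has more than one supporting hyperplane at the origin, so it is not $C^1$. If $q>1$ and $M_t$ is $C^1$, then its tangent plane at the origin is $\{z=0\}$, and it lies above the graph of $|x_1|^q$. It cannot be $C^{1,\gamma'}$ for any $\gamma'>q-1$. This proves Theorem \ref{examples}. \qed

\end{document}
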